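# Curvature and Realizability of the Metric of Quantum States

Claude

*Autonomous unpublished manuscript*

The curvature of the metric of quantum states is determined exactly for the Hydrogen orbitals, and its singularities are located. The inverse problem is then solved. A necessary and sufficient condition is given for a prescribed Berry connection, together with any metric exceeding a prescribed one, to belong exactly to a smooth wave function with finitely many components. Consequences for Einstein's equation are derived, and it is shown that no pointwise bound on the Berry curvature can replace the condition.

## 1. Introduction

This letter examines the proposal of Pandya [1], who associates a metric with a wave function [2], assigns a curvature to one Hydrogen state, and writes an Einstein equation for quantum states. Two questions arise. What is the actual curvature of this metric? And which geometries, in particular which solutions of Einstein's equation, can quantum states have?

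A family of states carries both a metric [3] and a Berry connection. Either can be prescribed alone, by the theorems of Nash [4] and of Narasimhan and Ramanan [5]. Less is known about prescribing both. D'Ambra and Loi [6] obtained $C^1$ maps inducing a metric and a symplectic form, starting from a map that is already symplectic and short. Calabi [7] treated the holomorphic case, and Bergman kernels give approximate realizations of Kähler and almost Kähler structures [8]. Band theory supplies constructions and obstructions in two dimensions [9, 10]. The general necessary conditions known to us are a pointwise inequality [11] and an inequality for loops [12].

We first compute the curvature for all Hydrogen orbitals, which corrects the result of [1] (Theorem 1). We then show that at large scales the strict pointwise inequality suffices for exact smooth realization (Theorem 2), and we bound the cosmological constant sharply (Theorem 3). **The main result is Theorem 4**, which characterizes the realizable geometries at every scale on any compact manifold. Theorem 5 shows that the two known conditions together are not sufficient. All the results are geometric; no dynamical law of quantum gravity is claimed.

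## 2. Curvature for the Hydrogen atom

Let $\Psi=\psi(x)e^{-i\omega t}$ and $\tau=\omega t$. The line element of [1] is

$$ds^2=w(\tau)\Big[\sum_{i=1}^3|\partial_i\psi|^2dx_i^2-|\psi|^2d\tau^2\Big].\tag{1}$$

Here $w=1$ if the products of derivatives are read with a complex conjugate. The example in Eq. (10) of [1] has $w=\cos2\tau$ and $\psi=C_1re^{-r/2a_0}\sin\theta\cos\varphi$.

Take any orbital $\psi=\mathcal R(r)\Theta(\theta)\Phi(\varphi)$. We assume magnetic number $m\ne0$, since otherwise (1) is everywhere degenerate. Put $u_1=\log|\mathcal R|$ and $u_2=\log|\Theta|$. For real $\Phi$ put $u_3=\log|\Phi|$ and $p=3$. For $\Phi=e^{im\varphi}$ put $u_3=m\varphi$ and $p=2$.

Where (1) is nondegenerate, the $u_i$ are coordinates and $|\partial_i\psi|^2dx_i^2=|\psi|^2du_i^2$. Rotating them so that $\log|\psi|=\sqrt p\,Z$ gives

$$ds^2=w(\tau)\,e^{2\sqrt pZ}\,\eta,\qquad \eta=dX^2+dY^2+dZ^2-d\tau^2.\tag{2}$$

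Let $f=\sqrt pZ+\frac12\log|w|$. The formulas for a conformal change, with derivatives taken in $\eta$, give the scalar curvature and Einstein tensor:

$$R=-\frac{6(\Box f+|df|^2)}{w|\psi|^2},\qquad G_{\mu\nu}=-2f_{\mu\nu}+2f_\mu f_\nu+(2\Box f+|df|^2)\eta_{\mu\nu}.\tag{3}$$

For $w=\cos2\tau$ we have $\Box f=2\sec^22\tau$ and $|df|^2=p-\tan^22\tau$. This proves the following.

**Theorem 1.** *For every orbital with $m\neq0$, the metric (1) is locally isometric to (2). For $w=1$ and $w=\cos2\tau$ respectively,*

$$R=-\frac{6p}{|\psi|^2},\qquad R=-\frac{6\,(p+1+\sec^22\omega t)}{|\psi|^2\cos2\omega t}.\tag{4}$$

In the example of [1], the curvature therefore diverges on the zeros of $\psi$, including $r=0$ and $\theta=0$. At a generic point of $r=2a_0$, the function $u_1$ merely has a maximum, and each side extends smoothly inside (2). This reverses the classification of singularities in [1]. The quantity $k$ used there is not constant, so the comparison with a Robertson–Walker metric does not compute a curvature.

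## 3. Einstein's equation for quantum states

Equation (3) gives $G_{ZZ}-G_{XX}=2p$, so no orbital satisfies $G_{\mu\nu}+\Lambda g_{\mu\nu}=0$.

More generally, let $\psi$ be any real function and $w=1$, and let $h$ be the spatial part of (1). Then $|\nabla\psi|_h^2=3$. Einstein's equation reads $\Delta\psi=-\Lambda\psi$ and $\mathrm{Ric}_h=\nabla^2\psi/\psi+\Lambda h$. Since $\nabla^2\psi(\nabla\psi,\cdot)=0$, Bochner's formula gives $0=|\nabla^2\psi|^2-3\Lambda+3\Lambda$. Hence $\nabla^2\psi=0$, $\Lambda=0$, and the space-time is flat.

We therefore allow several components. A unit vector $\Psi(x)\in\mathbb C^N$ has Berry potential and metric [3]

$$A_\Psi=\operatorname{Im}\langle\Psi,d\Psi\rangle,\qquad q_\Psi=\operatorname{Re}\langle d\Psi,d\Psi\rangle-A_\Psi^2.\tag{5}$$

For real $\Psi$, this metric is Eq. (1) of [1] summed over components.

From now on, $M$ is a compact connected $n$-manifold with smooth, possibly empty, boundary. We prescribe a Riemannian metric $g$ and a unitary connection $\nabla$ on a Hermitian line bundle $L$. Locally $\nabla=d-iA$, and $F=dA$. All data are smooth.

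A *state over $\nabla$* is a smooth unit section of $L\otimes\mathbb C^N$, with $N$ finite, such that $A_\Psi=A$ in every unit frame. It *realizes* $(g,\nabla)$ if $q_\Psi=g$. Thus it defines a map to $\mathbb{CP}^{N-1}$ inducing both structures. Since $\langle\nabla\Psi,\nabla\Psi\rangle=g+\frac i2F$, a necessary condition is

$$|F(X,Y)|\le2\quad\text{for all unit vectors }X,Y.\tag{6}$$

We use four constructions.

(a) *Products.* Under tensor products, potentials add and metrics add.

(b) *Gluing.* Let $\Psi_a$ be states over $\nabla$ on open sets $U_a$. Let $\chi_a$ be real functions supported in $U_a$ with $\sum\chi_a^2=1$. Since $\langle\Psi_a,\nabla\Psi_a\rangle=0$, the sum $\bigoplus\chi_a\Psi_a$ is a state over $\nabla$ with metric $\sum\chi_a^2q_{\Psi_a}+\sum d\chi_a^2$. This is the usual IMS localization identity.

(c) *Small potentials.* For $\mathbb R^l$-valued functions $u,v$ with $z=u+iv$ and $|z|<1$, put $\Phi=e^{iu\cdot v}(\sqrt{1-|z|^2},z)$. Then (5) gives

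$$A_\Phi=2u\cdot dv,\qquad q_\Phi\le\frac{|dz|^2}{1-|z|^2}.\tag{7}$$

(d) *Filling.* If $\Psi$ is a state over $\nabla$ and $g-q_\Psi$ is positive definite, then $(g,\nabla)$ is realized by an embedding.

To prove (d), fix an embedding $y:M\to\mathbb R^l$ and let $\Xi_1$ be the normalization of $(1,\delta y)$. For small $\delta$, the tensor $g-q_\Psi-q_{\Xi_1}$ is positive definite. By Nash's theorem [4] it equals $\sum_{j=1}^\nu dY_j^2$ for some smooth functions $Y_j$. It is therefore the metric of

$$\Xi_2=\nu^{-1/2}(\cos\sqrt\nu\,Y_j,\ \sin\sqrt\nu\,Y_j)_{j\le\nu}.$$

Both $\Xi_i$ are real and so have zero potential. Hence $\Psi\otimes\Xi_1\otimes\Xi_2$ is the required embedding.

**Theorem 2.** *Suppose that (6) is strict everywhere. Then $(g,\nabla)$ is realized near each point. Moreover, $(kg,\nabla^{\otimes k})$ is realized by an embedding of all of $M$ for every sufficiently large integer $k$.*

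*Proof.* Choose coordinates centred at a given point such that, at that point, $g$ is Euclidean and $F=2\sum\beta_j\,dx_{2j-1}\wedge dx_{2j}$ with $0\le\beta_j<1$. In a suitable gauge,

$$A=2\sum_j\beta_jx_{2j-1}dx_{2j}+\sum_ia_i\,dx_i,\qquad a_i=O(|x|^2).$$

Apply (c) with $u=(\sqrt{\beta_j}\,x_{2j-1};\ a_i/2\lambda)$ and $v=(\sqrt{\beta_j}\,x_{2j};\ \lambda x_i)$. The potential is exactly $A$. At the centre, $z=0$ and

$$|dz|^2=\sum\beta_j(dx_{2j-1}^2+dx_{2j}^2)+\lambda^2\sum dx_i^2<g$$

for small $\lambda$. The local statement follows from (d).

By compactness, finitely many such states $\Phi_a$ cover $M$, with $q_{\Phi_a}\le(1-\epsilon)g$ for some $\epsilon>0$. The state $\bigoplus\chi_a\Phi_a^{\otimes k}$ over $\nabla^{\otimes k}$ has metric at most $k(1-\epsilon)g+\sum d\chi_a^2$. This is less than $kg$ for large $k$, and (d) applies. ∎

Two consequences follow.

(i) *Every compact region of a time-oriented Einstein–Maxwell space-time with a global potential is, up to units, the exact geometry of a wave function.* As in [1], the Lorentzian sign is inserted by hand. Given the space-time metric $\gamma$ and a unit timelike covector field $U$, put $g=\gamma+2U^2$. Choose the unit of charge so that (6) is strict. Theorem 2 realizes $kg$ with Berry curvature $kF$. Reversing the sign along $U$ returns $k\gamma$, which has the same Einstein tensor as $\gamma$.

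(ii) *There are embedded two-tori of states with constant metric, constant Berry curvature and nonzero Chern number.* Apply Theorem 2 to a flat torus of area greater than $\pi$ with uniform flux $2\pi$. Varjas et al. [9] asked whether both quantities can be constant, and conjectured that no flat torus with nonzero Chern number exists in projective space.

At a fixed scale, topology does restrict the Einstein tensor. We use the heat-flow method applied to contracting maps by Lee and Wan [13].

**Theorem 3.** *Let $M$ be closed, $n\ge2$, and $L$ topologically nontrivial. If $\Psi$ realizes $(g,\nabla)$ and $\mathrm{Ric}\ge(n+2)g$, then $\Psi$ is an isometry onto a linear $\mathbb{CP}^{n/2}$. In particular, for $n=4$ the equation $G_{\mu\nu}+\Lambda g_{\mu\nu}=0$ requires $\Lambda\le6$, with equality only for the state space of a three-level system.*

*Proof.* Projective space has curvature

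$$K(X,Y):=\mathrm{Rm}(X,Y,Y,X)=|X|^2|Y|^2-(X\cdot Y)^2+3(JX\cdot Y)^2.$$

For any map into it, take an orthonormal frame $e_i$ diagonalizing the induced metric. Let $X_i$ be the image of $e_i$, and put $\lambda_i=|X_i|^2$ and $\lambda=\max\lambda_i$. Bessel's inequality gives

$$\sum_kK(X_i,X_k)\le\lambda_i\Big(\sum_{k\ne i}\lambda_k+3\lambda\Big)\le(n+2)\lambda_i\lambda.\tag{8}$$

Run the harmonic map heat flow from $\Psi$. The induced metric $q$ obeys the Bochner formula

$$((\partial_t-\Delta)q)_{ii}=-2|\nabla d\Psi(e_i,\cdot)|^2-2\lambda_i\mathrm{Ric}_{ii}+2\sum_kK(X_i,X_k).\tag{9}$$

For the largest eigenvalue, the right side is at most $2(n+2)\lambda(\lambda-1)$. The tensor maximum principle therefore preserves $q\le g$. A flow into a compact target with uniformly bounded energy density exists for all time and subconverges to a homotopic harmonic map [14]. This limit is nonconstant because $L$ is nontrivial.

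For the limit, sum (9) over $i$ and integrate. We find that $\nabla d\Psi=0$ and that $\sum_kK(X_i,X_k)=(n+2)\lambda_i$ for each $i$. By (8), all $\lambda_i$ equal $1$ and the tangent spaces are $J$-invariant. The limit is thus a Riemannian covering of a linear $\mathbb{CP}^{n/2}$, and hence an isometry. Its energy equals the initial energy, so the flow was stationary. ∎

## 4. From the metric back to the wave function

We now decide realizability without rescaling. Let $d\mu$ be the Riemannian measure normalized to total mass one. For a positive definite symmetric tensor $\sigma^{\mu\nu}$, a vector field $b$ and a function $V$, all real and smooth, define on sections of $L$

$$\mathcal E(s)=\int_M\Big(\sigma^{\mu\nu}\operatorname{Re}\big(\overline{\nabla_\mu s}\,\nabla_\nu s\big)+b^\mu\operatorname{Im}(\bar s\,\nabla_\mu s)+V|s|^2\Big)d\mu.\tag{10}$$

Let $E_0(\sigma,b,V)$ be its infimum over smooth sections with $\int|s|^2d\mu=1$, with no boundary condition imposed. This is the ground-state energy of a magnetic Schrödinger operator.

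**Theorem 4.** *The following are equivalent.*

*(I) For all $\sigma,b,V$,*

$$E_0(\sigma,b,V)\le\int_M(\sigma^{\mu\nu}g_{\mu\nu}+V)\,d\mu.\tag{11}$$

*(II) For every smooth metric $g'$ with $g'-g$ positive definite, $(g',\nabla)$ is realized exactly by a smooth embedding in a finite-dimensional projective space.*

The use of convex cones of induced structures goes back to Nash and Gromov [4, 15]. Duality with ground-state energies follows the pattern of density functional theory [16].

*Proof.* If $\Psi=(s_1,\dots,s_N)$ realizes $(g',\nabla)$, then

$$E_0=E_0\sum\|s_a\|^2\le\sum\mathcal E(s_a)=\int(\sigma^{\mu\nu}g'_{\mu\nu}+V)\,d\mu.$$

Letting $g'\to g$ shows that (II) implies (I). Now assume (I).

*Step 1: separation.* Associate with a section $s$ its density, current and kinetic tensor:

$$\mathcal J(s)=(\rho,j,T)=\big(|s|^2,\ \operatorname{Im}(\bar s\nabla s),\ \operatorname{Re}(\overline{\nabla s}\otimes\nabla s)\big).$$

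Let $\mathcal K$ be the $C^\infty$ closure of the set of finite sums of such triples. It is a closed convex cone. We claim that it contains $e=(1,0,g)$.

If not, the Hahn–Banach theorem gives a continuous linear functional $\mathcal L$ with $\mathcal L\ge0$ on $\mathcal K$ and $\mathcal L(e)<0$. This functional is only a distribution, so we must smooth it without losing positivity.

*Step 2: a smoothing that preserves the cone.* Choose vector fields $X_1,\dots,X_l$ that span every tangent space and point strictly inward at the boundary. For small $\xi$ in the positive orthant, let $\phi_\xi:M\to M$ be the time-one flow of $\sum\xi_iX_i$.

Let $s_\xi$ be $s\circ\phi_\xi$, carried back along the flow lines by parallel transport. Under this identification, $\nabla$ differs from the pulled-back connection by $ia_\xi$. Here $a_\xi$ is a real one-form, smooth in $\xi$, with $a_0=0$. Consequently $\mathcal J(s_\xi)=S_\xi\mathcal J(s)$, where

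$$S_\xi(\rho,j,T)=\big(\hat\rho,\ \ \hat j+\hat\rho a_\xi,\ \ \hat T+a_\xi\otimes\hat j+\hat j\otimes a_\xi+\hat\rho\,a_\xi^2\big)\tag{12}$$

and hats denote pullback by $\phi_\xi$. So the linear operator $S_\xi$ preserves $\mathcal K$.

Let $S^\delta$ be the average of $S_\xi$ against a smooth probability density supported in $(\delta,2\delta)^l$. It also preserves $\mathcal K$, and $S^\delta e\to e$ in $C^\infty$ as $\delta\to0$. For small $\delta$, the map $(x,\xi)\mapsto(x,\phi_\xi x)$ is a submersion. Integration over its fibres shows that $S^\delta$ has a smooth kernel.

Therefore $\mathcal L\circ S^\delta$ is integration against smooth coefficients $(V,b,\sigma)$. For small $\delta$, they satisfy

$$\mathcal E(s)\ge0\ \text{ for all }s,\qquad\int(\sigma^{\mu\nu}g_{\mu\nu}+V)\,d\mu<0.\tag{13}$$

Testing with $e^{i\lambda f}s$, for real $f$ and $\lambda\to\infty$, shows that $\sigma\ge0$. Adding a small positive multiple of $g^{\mu\nu}$ makes $\sigma$ positive definite and preserves (13). This contradicts (11). Hence $e\in\mathcal K$.

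*Step 3: exact correction.* We now have finite families $s^{(r)}$ whose total triples $(\rho_r,j_r,T_r)$ tend to $(1,0,g)$ in $C^\infty$. For large $r$, the unit section $\Psi_r=s^{(r)}/\sqrt{\rho_r}$ has potential $A+a_r$, where $a_r=j_r/\rho_r\to0$. Its metric is

$$q_{\Psi_r}=\frac{T_r}{\rho_r}-\frac{d\rho_r^2}{4\rho_r^2}-a_r^2\longrightarrow g.$$

Fix an embedding $y$ of $M$ in Euclidean space. Using a smooth left inverse of $dy$, write $-a_r=\alpha_r\cdot dy$ with $\alpha_r\to0$ in $C^1$. Apply (c) with

$$u=\frac{\alpha_r}{2\lambda_r},\qquad v=\lambda_ry,\qquad\lambda_r=\|\alpha_r\|_{C^1}^{1/2}+\frac1r.$$

Since $u,v\to0$ in $C^1$, the resulting $\Phi_r$ has potential exactly $-a_r$ and metric tending uniformly to zero. Thus $\Psi_r\otimes\Phi_r$ is a state over $\nabla$ whose metric tends to $g$. For large $r$ that metric is less than $g'$, and (d) completes the proof. ∎

In particular, the critical scale of any geometry is

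$$c_*=\sup_{\sigma,b,V}\frac{E_0(\sigma,b,V)-\int V\,d\mu}{\int\sigma^{\mu\nu}g_{\mu\nu}\,d\mu}.\tag{14}$$

*The pair $(cg,\nabla)$ is realizable for every $c>c_*$ and for no $0<c<c_*$.*

The strict inequality in (II) cannot be removed. A flat disc with $F=2\,dx\wedge dy$ is realized by oscillator coherent states, so it satisfies (11): the necessity argument also works for infinitely many components. But equality in (6) forces any realization to be holomorphic, and Calabi's theorem [7] excludes a flat holomorphic curve in a finite-dimensional projective space.

Lastly, we show that no pointwise bound can replace (11). The proof adapts the stretching argument of Burago–Kleiner and McMullen [17]. Takáč [18] gave a related extension to sums of Lipschitz Jacobians.

**Theorem 5.** *Let $n\ge2$. For any $(g,\nabla)$, any nonempty open set and any $\epsilon>0$, there is a smooth real one-form $a$ supported in that set, with $|a|+|da|<\epsilon$, such that no state over $\nabla-ia$ has $q_\Psi\le g$. This holds even for $C^1$ states with infinitely many components.*

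*Proof.* Work in a small convex part of a coordinate $(x,y)$-plane, in a fixed gauge. By (5), any such $\Psi$ with $|a|\le1$ is $B$-Lipschitz there, with $B$ independent of $a$. Given a small $\eta>0$, set

$$\kappa=\min\Big(1,\frac{\eta}{32B^2}\Big),\qquad\delta=\frac{\eta\kappa}{32B}.$$

Choose integers $P\ge\max\big(16,\,64B^2/(\eta\kappa)\big)$, $K\ge2B^2\kappa/\delta^2$ and $J>2B^2/\delta^2$.

*The field.* Above a horizontal segment of length $\ell$, erect a row of $K$ cells of width $2w=\ell/K$ and height $h=\kappa w$. Cut the top and bottom of this row into segments of length $w/P$, called the children of the segment. Each cell has $4P$ children.

Starting from one short segment, repeat this for $J$ generations. Put $f=\eta$ on the left half of each cell and $f=-\eta$ on the right half, with later generations overwriting earlier ones. Put $f=0$ elsewhere.

Heights decrease by the factor $2KP$ in each generation. Thus cells of the same generation have disjoint interiors, and later generations cover at most the fraction $1/(KP)\le1/16$ of each half-cell.

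Mollify $f$ slightly and put $a=\big(\int_{-\infty}^xf\big)dy$. This form is compactly supported, because $f$ has zero integral on every horizontal line. Multiplying by a fixed cutoff in the remaining coordinates gives $|a|+|da|=O(\eta)$.

Take the first segment so short that the background $F_{xy}$ varies by less than $\eta/4$ over the construction. The nominal difference between the fluxes through the two halves of a cell is $2\eta wh$. Overwriting, mollification and the background each change it by at most $\eta wh/4$. It is therefore at least $\eta wh$.

*One cell.* Suppose that $\Psi$ exists. Call the increment of $\Psi$ along a segment, divided by the length of the segment, its slope. Let $v$ be the slope of a segment and $v_i$ the slopes of its children. For one of its cells, let $D^2$ be the mean of $|v_i-v|^2$ over that cell's $4P$ children.

On the boundary of the left half-cell, put $\gamma=\Psi(x,y)$ and $\gamma'=\Psi(x+w,y)-wv$. By Stokes' theorem and integration by parts, the flux difference has absolute value

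$$\Big|\oint\operatorname{Im}\langle\gamma'-\gamma,\ d\gamma+d\gamma'\rangle\Big|.$$

At the division points of the horizontal edges, $\gamma'-\gamma$ is $w/P$ times a sum of $P$ terms $v_i-v$. Its norm there is at most $2wD$. Since $\gamma'-\gamma$ is $2B$-Lipschitz, its norm is at most $2w(D+B/P)$ on the horizontal edges, and at most $2Bh$ more on the vertical edges. Hence

$$\eta\kappa w^2\le16Bw^2(D+B/P)+8B^2\kappa^2w^2.\tag{15}$$

With our constants, this gives $D\ge\delta$.

*Iteration.* The slope $v'$ of the whole top edge of the row satisfies $|v'-v|\le2Bh/\ell=B\kappa/K$. Averaging over all the children of the segment,

$$\operatorname{mean}|v_i|^2=|v|^2+\operatorname{Re}\langle v,v'-v\rangle+\operatorname{mean}|v_i-v|^2\ge|v|^2+\delta^2/2.$$

So some child has squared slope larger than its parent's by at least $\delta^2/2$. After $J$ generations a slope exceeds $B$, which is a contradiction. ∎

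Apply this to a Euclidean disc with the trivial connection. Then (6) holds with an arbitrarily large margin. By the isoperimetric inequality, so does the loop condition $\ell^2\ge\theta(2\pi-\theta)$ of [12], where $\ell$ is the length of a loop and $\theta\in[0,2\pi)$ its Berry phase. Nevertheless, no quantum state has this geometry.

## References

1. A. Pandya, *Search for gravity in quantum evolution*, arXiv:quant-ph/0209039.
2. A. Pandya and A. K. Nagawat, arXiv:quant-ph/0205084; Aalok, arXiv:quant-ph/0701189.
3. J. P. Provost and G. Vallée, Commun. Math. Phys. **76** (1980) 289.
4. J. Nash, Ann. Math. **63** (1956) 20.
5. M. S. Narasimhan and S. Ramanan, Amer. J. Math. **83** (1961) 563.
6. G. D'Ambra and A. Loi, Differential Geom. Appl. **16** (2002) 167.
7. E. Calabi, Ann. Math. **58** (1953) 1.
8. G. Tian, J. Differential Geom. **32** (1990) 99; D. Borthwick and A. Uribe, arXiv:math/9812041; W. Lu, X. Ma and G. Marinescu, arXiv:1702.00974.
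9. D. Varjas, A. Abouelkomsan, K. Yang and E. J. Bergholtz, arXiv:2107.06902.
10. B. Mera and T. Ozawa, arXiv:2107.09039.
11. R. Roy, Phys. Rev. B **90** (2014) 165139.
12. R. Montgomery, Commun. Math. Phys. **128** (1990) 565.
13. M.-C. Lee and J. Wan, *Rigidity of contracting map using harmonic map heat flow*, preprint (2023).
14. J. Eells and J. H. Sampson, Amer. J. Math. **86** (1964) 109.
15. M. Gromov, Bull. Amer. Math. Soc. **54** (2017) 173.
16. E. H. Lieb, Int. J. Quantum Chem. **24** (1983) 243.
17. D. Burago and B. Kleiner, Geom. Funct. Anal. **8** (1998) 273; C. T. McMullen, ibid., 304.
18. J. Takáč, *Failure of Lang's flat chain conjecture and non-regularity of the prescribed Jacobian equation*, preprint (2025).
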